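\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{thm}{section}

\begin{document}

\title{Countable Cohen--Macaulay Type without Prime Avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Huneke and Leuschke that the
singular locus of a Cohen--Macaulay local ring of countable CM type has
dimension at most one, provided the ring is complete or its residue field
is uncountable. The proof exhibits one family of syzygy modules and tells
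its members apart by localizing. It uses neither countable prime avoidance
nor Ext or Tor, and the ring need not be excellent.
\end{abstract}

\maketitle

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring of dimension
$d$, and modules are finitely generated. A nonzero module of depth $d$ is
{\it maximal Cohen--Macaulay} (MCM), and $R$ is {\it Cohen--Macaulay} (CM)
when its own depth is $d$. The {\it singular locus} of $R$ is the set of
primes $\p$ for which $R_\p$ is not regular. Its dimension is the supremum
of $\dim R/\p$ over these primes.

A CM local ring with few MCM modules has a small singular locus. If there
are only finitely many indecomposable ones, the ring is regular away from
$\m$ (\cite{Auslander} for complete rings, \cite{HL02} in general). If
countably many are allowed, a curve of singularities can occur, as the
hypersurfaces $A_\infty$ and $D_\infty$ of \cite{BGS} show. Schreyer
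predicted that nothing larger can.

\begin{conj}[\cite{Schreyer}]\label{conj}
If a complex analytic CM local ring has countable CM type, then its
localization at every prime of dimension two or more is regular.
\end{conj}

Huneke and Leuschke \cite[Theorem 1.3]{HL03} proved this for every
excellent CM local ring that is complete or has uncountable residue field.
Takahashi \cite[Theorem 2.4 and Remark 2.5]{Tak07} removed excellence, and
his proof is the simplest that we have found in the literature. It has
three steps. The first identifies a singular prime $\q$ with
$\Ann\Tor_1^R(M,M)$, where $M$ is a $d^{\text{th}}$ syzygy of $R/\q$; this
replaces a computation with $\Ext$ in \cite{HL03}. The second is countable
prime avoidance (\cite{Burch}, \cite{SV}), which for complete rings rests
on successive approximation or on Baire's category theorem. The third uses
prime avoidance to bound the dimension of a countable set of primes that
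is closed under specialization. The extensions in \cite{KLT} and
\cite{Svoray} also depend on infinite forms of prime avoidance.

The proof below needs no annihilator computation and no avoidance lemma.
Given parameters $x,y$ on a surface of singularities, we choose a curve in
each of the sections $y+tx=0$ and take a syzygy of its coordinate ring.
The resulting module fails to be free at the generic point of its own
curve, and is free at the generic points of all the others.

The ingredients have appeared before, and our contribution is to combine
them so that the steps above become unnecessary. The use of syzygies of
$R/\q$ is due to Huneke and Leuschke. Distinguishing modules by the primes
at which they are free is Takahashi's idea \cite[\S 3]{Tak07}. The closest
precedent is his \cite[Example 4.3]{Tak07}, which applies that idea to an
explicit family of ideals of this kind in the rings $S[[x,y,z]]/(x^2)$.
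The elements $y+tx$, with $t$ a power series in $x$, are a known device
for counting prime ideals; see \cite{WW} and \cite[Lemma 3.2]{BGLSZ}.

\bigskip
\section{A Proof of Schreyer's Conjecture}
\medskip

\begin{defn}
A CM local ring has {\rm countable CM type} when its MCM modules fall into
at most countably many isomorphism classes.
\end{defn}

Counting only indecomposable modules gives the same notion, since every
MCM module is a finite direct sum of indecomposable ones.

We use three textbook facts, all of which the earlier proofs also use.
\begin{enumerate}
\item[(a)] (Krull \cite[Theorem 13.4]{Mat}.) The dimension of a local ring
is the least number of generators of an ideal primary to the maximal
ideal.
\item[(b)] (Auslander--Buchsbaum--Serre \cite[Theorems 19.2 and
19.3]{Mat}.) A local ring whose residue field has a finite free resolution
is regular, and the localization of a regular local ring at a prime is
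regular.
\item[(c)] (The depth lemma; see \cite[Proposition 1.2.9]{BH}.) Over a CM
local ring of dimension $d$, a nonzero $d^{\text{th}}$ syzygy is MCM.
\end{enumerate}

Completeness and uncountability enter only through the next observation.

\begin{lemma}\label{family}
Suppose that $R$ is complete or that $k$ is uncountable, and let $x\in\m$.
There is an uncountable family $(t_\lambda)_{\lambda\in\Lambda}$ of
elements of $R$ such that
\begin{equation}\tag{$*$}\label{star}
t_\lambda-t_\mu \text{ is a unit times } x^n \text{ for some } n\ge0,
\text{ whenever } \lambda\ne\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $U\subseteq R$ be a set of representatives for $k$, so that distinct
elements of $U$ differ by a unit. If $k$ is uncountable, take the elements
of $U$. If $R$ is complete, let $\Lambda$ be the uncountable set of all
sequences $\lambda=(\lambda_0,\lambda_1,\ldots)$ in $U$, and put
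$t_\lambda=\sum_i\lambda_ix^i$. When $\lambda$ and $\mu$ first differ in
position $n$, we have $t_\lambda-t_\mu=x^n(\lambda_n-\mu_n+xr)$ for some
$r\in R$, and the second factor is a unit.
\end{proof}

\begin{thm}\label{main}
Let $(R,\m,k)$ be a CM local ring of countable CM type. If $R$ is complete
or $k$ is uncountable, then $R_\p$ is regular for every prime $\p$ with
$\dim R/\p\ge2$.
\end{thm}

\begin{proof}
Suppose that $\dim R/\p\ge2$ and $R_\p$ is not regular. By (b), every
prime containing $\p$ is singular too, so we may enlarge $\p$ and assume
that $\dim R/\p=2$. Choose $x,y\in\m$ with $\p+(x,y)$ primary to $\m$, and
take $(t_\lambda)$ as in Lemma~\ref{family}. By (a), the ideal
$\p+(y+t_\lambda x)$ lies in some prime $\q_\lambda\ne\m$. This prime does
not contain $x$, or it would contain $\p+(x,y)$. For $\mu\ne\lambda$,
condition \eqref{star} says that $y+t_\mu x$ differs from
$y+t_\lambda x\in\q_\lambda$ by a unit times a power of $x$. Hence
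$y+t_\mu x\in\q_\mu\setminus\q_\lambda$.

For each $\mu$, choose an exact sequence
$$0\longrightarrow M_\mu\longrightarrow F_{d-1}\longrightarrow\cdots
\longrightarrow F_0\longrightarrow R/\q_\mu\longrightarrow0$$
with the $F_i$ free, and localize it at $\q_\lambda$. If $\mu\ne\lambda$,
then $R/\q_\mu$ becomes zero, so the sequence splits and $M_\mu$ becomes
free. If $\mu=\lambda$, then $R/\q_\mu$ becomes the residue field of the
nonregular ring $R_{\q_\lambda}$, so by (b) the module $M_\mu$ does not
become free. Thus
\begin{equation}\tag{$**$}\label{free}
(M_\mu)_{\q_\lambda}\text{ is free}\quad\Longleftrightarrow\quad
\mu\ne\lambda.
\end{equation}
The uncountably many modules $M_\mu$ are therefore nonzero and pairwise
nonisomorphic. They are MCM by (c), which contradicts countable CM type.
\end{proof}

\bigskip
\section{The number of MCM modules}
\medskip

Theorem~\ref{main} is now proved, and it contains both
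\cite[Theorem 1.3]{HL03} and Conjecture~\ref{conj}. We close by noting
that the same construction counts modules. Kobayashi, Lyle, and Takahashi
\cite[Corollary 4.3]{KLT} showed that in Theorem~\ref{main} one need only
count the indecomposable MCM modules that are not locally free on the
punctured spectrum. Svoray \cite[Theorem 2.5]{Svoray} gave a version for
rings with fewer than $|k|$ indecomposable MCM modules. Refinements of
both kinds can be read off from \eqref{free}.

\begin{prop}\label{count}
Let $(R,\m,k)$ be a CM local ring whose singular locus has dimension at
least two. Let $\kappa$ be the number of isomorphism classes of
indecomposable MCM modules that are not locally free on the punctured
spectrum. Then
$$\max\{|k|,\aleph_0\}\le\kappa\le|R|.$$
If $R$ is complete, then $\kappa=|R|=|k|^{\aleph_0}$.
\end{prop}

\begin{proof}
Choose $\p,x,y$ as in the proof of Theorem~\ref{main}. That proof turns
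any family $(t_\lambda)_{\lambda\in\Lambda}$ satisfying \eqref{star} into
nonmaximal primes $\q_\lambda$ and MCM modules $M_\lambda$ satisfying
\eqref{free}. Some indecomposable summand $N_\lambda$ of $M_\lambda$ is
not free at $\q_\lambda$. As a summand of $M_\lambda$, it is MCM and is
free at $\q_\mu$ for all $\mu\ne\lambda$. The $N_\lambda$ are thus
pairwise nonisomorphic, and $\kappa\ge|\Lambda|$.

Condition \eqref{star} holds for a set of representatives of $k$, and also
for the family $(x^n)_{n\ge0}$. This gives the lower bound. The upper
bound holds because $R$ is infinite and every module is presented by a
finite matrix over $R$.

If $R$ is complete, the power series in Lemma~\ref{family} give
$\kappa\ge|k|^{\aleph_0}$. On the other hand, $R$ embeds in
$\prod_nR/\m^n$, and each factor has finite length, so
$|R|\le|k|^{\aleph_0}$.
\end{proof}

The two bounds coincide for $R=k[x,y,z]_{(x,y,z)}/(z^2)$, which is
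singular at every prime. When $k$ is countable this ring has countable CM
type, so the hypothesis in Theorem~\ref{main} that $R$ be complete or $k$
uncountable cannot be omitted.

\end{document}
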